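\documentclass[11pt,oneside,reqno]{article}
\usepackage[top=2.54cm,bottom=3cm,right=3cm,left=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\tE}{\widetilde{\mathbf{E}}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{{\wedge^2}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}
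\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Exponential contraction of Wonham filters\\ without the mixing condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cohen and Fausti proved that the filter of a finite Markov chain observed in white noise contracts in the Hilbert projective metric, at a rate independent of the sensor function, when all transition rates are positive. We prove contraction in expectation for every irreducible chain, at an explicit rate that is never smaller than theirs. We then give a finite condition on the generator that is necessary and sufficient for the existence of a rate independent of the sensor. It holds for almost every choice of transition rates on every strongly connected graph. We also show that their rate, as a deterministic bound uniform in the sensor, cannot be improved for any generator.
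\end{abstract}

\noindent\textbf{MSC}: 93E11, 60G35, 60J27, 37H15.

\noindent\textbf{Keywords}: Nonlinear filtering, stability, Hilbert projective metric, Lyapunov exponents, low noise.

\section{Introduction}

Suppose that a finite Markov chain $X$ with generator $Q=(q_{ij})$ is observed through a sensor function $h$ in white noise. The conditional law of the current state is computed by the \emph{Wonham filter}, which has to be started from a prior that is seldom known. The speed at which the filter forgets this prior determines how long an initial error matters, and it is a basic input to error estimates for approximate filters. A rate that depends on $Q$ alone is especially useful, because it holds for all sensors and all noise levels at once.

Cohen and Fausti \cite[Theorem~2.2]{CF} obtained such a rate in a strong form. They showed that the hyperbolic tangent of a quarter of the Hilbert distance between two filters contracts pathwise at rate
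\[
\lambda=2\min_{i\ne j}\sqrt{q_{ij}q_{ji}} .
\]
This rate vanishes as soon as one transition is forbidden. It also stays constant in their high-dimensional simulations, where the observed decay is much faster. They suggest looking for estimates in expectation or with high probability, and they point to sparse generators, such as discretized diffusions, as a case of interest. In this paper we give such estimates for every irreducible $Q$, and we determine exactly when a rate independent of $h$ exists.

\subsection{Discussion of known results}

The rate $\lambda$ first appeared, as an asymptotic bound, in Atar and Zeitouni \cite{AZ}, who expressed stability through the second exterior power of the Zakai flow. Baxendale, Chigansky and Liptser \cite{BCL} proved that the asymptotic rate is positive for every irreducible $Q$ and every fixed $h$, without an explicit bound. They also obtained the rate $\sum_i\bar\mu^i\min_{j\ne i}q_{ij}$, where $\bar\mu$ is the invariant law. For two states, Chigansky \cite{Ch} computed the rate exactly, and his formula shows that it is at least $q_{01}+q_{10}$.

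A second line of work uses divergences. In discrete time, Boyen and Koller \cite{BK} observed that one-step mixing contracts relative entropy while conditioning does not increase it on average; see also McDonald and Y\"uksel \cite{MY}. Kim, Mehta and Meyn \cite{KMM} proved variance decay under a conditional Poincar\'e inequality, with constants such as $\sum_j\min_{i\ne j}q_{ij}$. Kim and Mehta \cite{KM} developed this with constants that depend on the sensor. For a fixed discrete-time model, Mehta \cite{Me} has recently proved stability by an invariance principle for the dissipation of variance. The explicit sensor-free rates in these works all vanish once the transition graph, with orientations ignored, has diameter three or more.

Some restriction on $Q$ is unavoidable. Kaijser \cite{Ka} found an ergodic chain whose filter is unstable under noiseless observations, and Delyon and Zeitouni \cite{DZ} noted that the rate may tend to zero with the noise. For a fixed discrete-time model, stability is equivalent to the rank-one condition of Kochman and Reeds \cite{KR}, by a theorem of Chigansky and van Handel \cite{CvH}. We know of no earlier characterization of the generators that admit a rate uniform in the sensor.

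\subsection{Main contributions and organization of the paper}

Our first result, Theorem~\ref{thm:explicit}, gives an explicit positive contraction rate for every irreducible chain. It replaces the geometric mean in $\lambda$ by the arithmetic mean, it grows linearly with the dimension in the examples of \cite{CF}, and it deteriorates at most polynomially with the signal-to-noise ratio.

Our main result is Theorem~\ref{thm:criterion}. A positive rate depending only on $Q$ exists if and only if $Q$ has no \emph{twins}, a property that can be checked by linear programming and graph search. The obstruction applies even to the almost sure asymptotic rate. It is absent for generic transition rates and for all birth--death chains. Theorem~\ref{thm:optimal} shows that one has to leave the deterministic setting to improve on $\lambda$, and that our polynomial exponent cannot be improved in general.

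Two things are not achieved here. The uniform rate in Theorem~\ref{thm:criterion} comes from a compactness argument and is not explicit. We also do not compute the best uniform rate when there are more than two states, although for some families we find it within a factor of two.

Section~\ref{sec:setup} states the results. Section~\ref{sec:contraction} treats the explicit rates and Section~\ref{sec:uniform} the characterization. An anti-concentration estimate is proved in Appendix~\ref{app}.

\section{Filtering set-up and main results}\label{sec:setup}

Let $X$ be a Markov chain on $\bN=\{0,\dots,n\}$, $n\ge1$, with irreducible generator $Q$. A \emph{path} is a sequence $(i_0,\dots,i_m)$, $m\ge0$, with $q_{i_{l-1}i_l}>0$ for each $l\ge 1$; it has $m$ jumps. Let $D$ be the least integer such that every state can reach every other in at most $D$ jumps. Let $r\le D$ be the least integer such that any two states can reach a common state in at most $r$ jumps each. The observation is
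\[
Y_t=\int_0^th(X_s)\di s+W_t ,
\]
where $h=(h^i)_{i\in\bN}$ takes values in $\R^d$ and $W$ is a standard Brownian motion independent of $X$. The noise level is absorbed into $h$, and we put $\|h\|=\max_{i,j}|h^i-h^j|_2$. By translating and projecting $h$, we may assume that $h^0=0$ and $d\le n$ whenever this is convenient.

\begin{notation}
Measures are row vectors, and $|A|$ is the sum of the absolute values of the entries of a vector or matrix $A$. This norm is submultiplicative. We write $\Prob^\mu,\E^\mu$ when $X_0\sim\mu$, and $\Prob^i,\E^i$ when $X_0=i$. Under $\tE$ the process $Y$ is a standard Brownian motion. The filtration of $Y$ is $\{\cY_t\}$, and $\Phi$ is the standard normal distribution function. Positive constants $C,c$ may change from line to line, and depend only on $Q$ unless stated otherwise.
\end{notation}

The Zakai flow $U_{s,t}$ is the matrix solution of
\[
\di U_{s,t}=U_{s,t}\Big(Q\di t+\sum_{k=1}^d\diag(h_k)\di Y^k_t\Big),\qquad U_{s,s}=\mathbb I,
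\]
and $U_t=U_{0,t}$. We use the following standard facts (see \cite{BC}). The filter started at $\mu$ is $\pi^\mu_t=\mu U_t/|\mu U_t|$. Under $\Prob^\mu$, the law of $Y_{[0,t]}$ has density $|\mu U_t|$ with respect to Wiener measure, and
\[
\Prob^\mu(X_0=i,X_t=j\mid\cY_t)=\mu^iU_t^{ij}/|\mu U_t| .
\]
Also $\tE U_t=e^{tQ}$. With $\ell^i_t=h^i\cdot Y_t-|h^i|_2^2t/2$, It\^o's formula gives
\begin{equation}\label{eq:robust}
U_t=R_t\diag(e^{\ell_t}),\qquad \dot R_t=R_t\,\big(q_{ij}e^{\ell^i_t-\ell^j_t}\big)_{ij},\qquad R_0=\mathbb I .
\end{equation}
Hence $U_t$ is invertible, has positive entries for $t>0$, and is a continuous function of the path $Y$.

The Hilbert distance is $\cH(\mu,\nu)=\max_{i,j}\log(\mu^i\nu^j/\mu^j\nu^i)$, with the maximum taken over the common support; it is infinite if the supports differ. Put $\cT=\tanh(\cH/4)$. For a positive matrix $A$ let
\[
\Delta(A)=\sup_{\mu,\nu}\cH(\mu A,\nu A)=\max_{i,j,k,l}\log\frac{A^{ik}A^{jl}}{A^{il}A^{jk}},\qquad \tau(A)=\tanh\frac{\Delta(A)}4,
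\]
and write $\Delta_t=\Delta(U_t)$ and $\tau_t=\tau(U_t)$. By the hyperbolic form of Birkhoff's theorem \cite[Section~2.1]{CF2}, $\tau(A)$ is the best constant in $\cT(\mu A,\nu A)\le\tau(A)\cT(\mu,\nu)$. Thus $\tau$ is submultiplicative and
\begin{equation}\label{eq:contr}
\cT(\pi_t^\mu,\pi_t^\nu)\le\tau_t\,\cT(\mu,\nu)\qquad\text{for all }\mu,\nu .
\end{equation}
In this notation, \cite[Theorem~2.2]{CF} says that $\tau_t\le e^{-\lambda t}$. Irreducibility is necessary for any such estimate: otherwise two rows of $U_t$ have different supports, and $\tau_t=1$.

By Kingman's theorem, the \emph{stability index}
\[
\gamma(Q,h)=-\lim_{t\to\infty}t^{-1}\log\tau_t
\]
exists almost surely under $\Prob^{\bar\mu}$ and is deterministic. It is the same under every $\Prob^\mu$, since $\Prob^\mu\ll\Prob^{\bar\mu}$. For $h=0$ it is the spectral gap of $Q$. By Jensen's inequality and Fatou's lemma, a bound $\E^\mu\tau_t^\theta=O(e^{-ct})$ implies $\gamma(Q,h)\ge c/\theta$.

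\subsection{Main results}

Define
\begin{align*}
\omega(s)&=\min_{i,j}\sum_k\min\{(e^{sQ})_{ik},(e^{sQ})_{jk}\},&
\kappa&=\min_{i\ne j}\Big(q_{ij}+q_{ji}+\sum_{k\ne i,j}\min\{q_{ik},q_{jk}\}\Big),\\
\lambda_1&=\min_{i\ne j}(q_{ij}+q_{ji}),&
\lambda_2&=\sup_{s>0}\frac{\omega(s)}s\,\Phi\Big(-\frac{\|h\|\sqrt s}2\Big).
\end{align*}

\begin{thm}[Explicit contraction rate]\label{thm:explicit}
Let $Q$ be irreducible and put $\lambda_\star=\max\{\lambda_1,\lambda_2\}$. For all $h$, all $\mu$ and all $t\ge2$,
\begin{equation}\label{eq:main}
4\,\E^\mu\tau_t\le\E^\mu\Delta_t\le C(1+\|h\|)^{8D}e^{-\lambda_\star t}.
\end{equation}
In particular $\gamma(Q,h)\ge\lambda_\star$. If $\mu\ll\nu$, then for all $t\ge0$,
\begin{equation}\label{eq:tv}
\E^\mu|\pi_t^\mu-\pi_t^\nu|\le\big(e\,\chi^2(\mu\,|\,\nu)\big)^{1/2}e^{-\lambda_\star t}.
\end{equation}
Moreover $\lambda_1\ge\lambda$, $\lambda_2\ge\kappa/2$, and $\lambda_2\ge c(1+\|h\|)^{-2(r-1)}>0$.
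\end{thm}

For two states, $\lambda_1$ is the spectral gap, so it is the best rate uniform in $h$. If $q_{ij}$ depends only on $j$ for $i\ne j$, the spectral gap is $\kappa$, so $\kappa/2$ is within a factor of two of the best uniform rate. In the simulations of \cite[Appendix~B]{CF}, where $\lambda=2$, all off-diagonal rates are at least $1$. There $\lambda_\star\ge(n+1)/2$, and the prefactor in \eqref{eq:tv} involves neither $n$ nor $h$.

\begin{rmk}
The index is unchanged when $Q$ is replaced by its time reversal $\hat q_{ij}=\bar\mu^jq_{ji}/\bar\mu^i$. Indeed, $\tau_t$ is the value of $\tau$ on the conditional law of $(X_0,X_t)$ under $\Prob^{\bar\mu}$, and $\tau$ is invariant under transposition. Applying $\gamma\ge\kappa/2$ to $\hat Q$ gives the rate of \cite{BCL} multiplied by $1/(2\max_i\bar\mu^i)$.
\end{rmk}

We next describe the obstruction to a uniform rate. A \emph{labelling} is a map $z:\bN\to\bN$. The \emph{itinerary} of a path $(i_0,\dots,i_m)$ is the sequence $z(i_0),\dots,z(i_m)$ with consecutive repetitions removed.

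\begin{defn}\label{def:twins}
Two probability vectors $\alpha,\beta$ are \emph{twins} for the labelling $z$ if
\begin{itemize}
\item[(T1)] the process $z(X)$ has the same law under $\Prob^\alpha$ and $\Prob^\beta$;
\item[(T2)] a path starting in $\supp\alpha$ and a path starting in $\supp\beta$ never have both the same itinerary and the same final state.
\end{itemize}
We say that $Q$ \emph{has twins} if such $z,\alpha,\beta$ exist.
\end{defn}

This is a finite condition. Let $E_a$ be the diagonal projection onto $\{z=a\}$. The finite-dimensional distributions of $z(X)$ are obtained by integrating the vectors
\begin{equation}\label{eq:obs}
e^{s_1Q}E_{a_1}e^{s_2Q}E_{a_2}\cdots e^{s_mQ}E_{a_m}\one,\qquad s_l\ge0,
\end{equation}
against the initial law. Their span is the smallest subspace $\cO$ that contains $\one$ and is invariant under $Q$ and all the $E_a$; this is the observable space of van Handel \cite{vH}. So (T1) is the linear condition $\alpha-\beta\perp\cO$. Condition (T2) is a reachability question for pairs of states, and depends only on the two supports.

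\begin{thm}[Rates independent of the sensor]\label{thm:criterion}
For an irreducible generator $Q$ the following are equivalent.
\begin{itemize}
\item[(i)] $Q$ has no twins.
\item[(ii)] There are $C,c>0$ such that $\E^\mu\Delta_t\le C(1+\|h\|)^{8D}e^{-ct}$ for all $h$, $\mu$ and $t\ge2$.
\item[(iii)] There are $C,c>0$ such that $\E^\mu|\pi^\mu_t-\pi_t^\nu|\le C\sqrt K\,e^{-ct}$ for all $h$, $t\ge0$ and $\mu\le K\nu$.
\item[(iv)] $\inf_h\gamma(Q,h)>0$, where the infimum is over scalar sensors.
\end{itemize}
If $Q$ has twins, there are scalar sensors $h_M$ with $\|h_M\|\asymp M$ and $\gamma(Q,h_M)\le CM^{-2}(\log M)^4$ for all large $M$.
\end{thm}

Reversibility does not rule out twins. For simple random walk on a cycle of length six, the laws $\delta_0$ and $\delta_3$ are twins for $z(i)=i\bmod 3$. Twins are nevertheless exceptional.

\begin{corollary}[Generic chains]\label{cor:generic}
Fix any strongly connected directed graph on $\bN$. Conditions (i)--(iv) hold for all choices of positive rates on its edges outside a closed set of Lebesgue measure zero.
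\end{corollary}

\begin{prop}[Birth--death chains]\label{prop:bd}
Let $Q$ be irreducible and tridiagonal. Let $-\theta^-$ and $-\theta^+$ be the Perron eigenvalues of the matrices $Q^-$ and $Q^+$ obtained by deleting the states $n$ and $0$ respectively. Then $\gamma(Q,h)\ge\theta^-+\theta^+>0$ for every $h$.
\end{prop}

For simple random walk on $\{0,\dots,n\}$ with unit rates, $\theta^\pm=4\sin^2\frac{\pi}{4n+2}$ and the spectral gap is $4\sin^2\frac\pi{2n+2}$. So, whatever the sensor, the filter of a discretized reflected Brownian motion forgets at a rate of at least half the spectral gap.

\begin{thm}[Optimality]\label{thm:optimal}\
\begin{itemize}
\item[(a)] For every irreducible $Q$ and every $\lambda'>\lambda$, there is a scalar sensor for which $e^{\lambda't}\esssup\tau_t\to\infty$.
\item[(b)] For every integer $k\ge2$ there is a generator with $r=k$, and there are scalar sensors with $\|h_M\|\asymp M$, such that $\gamma(Q,h_M)\le CM^{-2(r-1)}(\log M)^{2r}$ for all large $M$.
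\end{itemize}
\end{thm}

\section{Contraction rates in the Hilbert projective metric}\label{sec:contraction}

In this section we first reduce the Hilbert distance to the $2\times2$ minors of the flow. We then control these minors by two functionals that decrease on average under conditioning.

\subsection{Reduction to minors}

For vectors $x,y$ let $x\wedge y=(x^iy^j-x^jy^i)_{i<j}$. For a matrix $A$ let $\wt A$ be the matrix of its $2\times2$ minors, so that $xA\wedge yA=(x\wedge y)\wt A$ and $\wt(AB)=\wt A\,\wt B$. Put $S(A)=|\wt A|/|A|^2\le1$ and
\[
a_t=\tE\frac{|\wt U_t|}{|U_t|}=\sum_i\E^iS(U_t),\qquad
b_t=\tE|\wt U_t|^{1/2}=\sum_i\E^iS(U_t)^{1/2}.
\]
Since $\tE|U_t|=n+1$, and $Y$ has stationary independent increments under $\tE$,
\begin{equation}\label{eq:ab}
a_t\le b_t\le n+1,\qquad b_t^2\le(n+1)a_t,\qquad b_{t+s}\le b_tb_s .
\end{equation}

\begin{lemma}\label{lem:reduction}
Every positive matrix satisfies $S(A)\le\tau(A)$. Moreover, with $\delta=(1+\|h\|)^{-2}$ and $t\ge2$,
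\[
\E^\mu\Delta_t\le C(1+\|h\|)^{8D}a_{t-2\delta},\qquad
\E^\mu\Delta_t^{1/2}\le C(1+\|h\|)^{8D}b_{t-2\delta}.
\]
\end{lemma}

\begin{proof}
Write a minor as $x-y$, with $x=A^{ik}A^{jl}$ and $y=A^{il}A^{jk}$. Then $|x-y|\le\tanh(\Delta(A)/2)(x+y)\le2\tau(A)(x+y)$. The sum of $x+y$ over all minors is at most $|A|^2/2$, which proves the first claim.

In the other direction, $\log(x/y)\le(x-y)/y$ gives $\Delta(A)\le|\wt A|/(\min A)^2$, where $\min A$ is the smallest entry. Put $B=U_{0,\delta}$, $A=U_{\delta,t-\delta}$ and $B'=U_{t-\delta,t}$. Since $\min(BAB')\ge\min B\cdot|A|\cdot\min B'$,
\begin{equation}\label{eq:sandwich}
\Delta_t\le\Big(\frac{|B|}{\min B}\Big)^2S(A)\Big(\frac{|B'|}{\min B'}\Big)^2 .
\end{equation}
Condition on the whole path $X$. The three factors are then independent. Since $\|h\|^2\delta\le1$, the variable $\Lambda=\max_i\sup_{u\le\delta}|\ell^i_u|$ has exponential moments of all orders, bounded uniformly in $X$ and $h$. Keeping one shortest path in the series expansion of \eqref{eq:robust} gives $\min B\ge c\,\delta^De^{-(2D+1)\Lambda}$. Given $X$, the flow solves a linear SDE driven by $W$, with drift coefficient $O(1/\delta)$ and diffusion coefficient $O(1/\sqrt\delta)$. Gr\"onwall's inequality therefore gives $\E[|B|^4\mid X]\le C$. By Cauchy--Schwarz, the first factor in \eqref{eq:sandwich} has conditional mean at most $C\delta^{-2D}$, and so does the last.

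Finally, $\E^\mu S(A)\le a_{t-2\delta}$ by the Markov property. The second estimate follows in the same way from the square root of \eqref{eq:sandwich}, as the outer factors are at least $1$.
\end{proof}

\subsection{Two measures of spread}

Fix a prior $\rho$ and a function $f$ on $\bN$, and work under $\Prob^\rho$. Write $\pi_t=\pi_t^\rho$, put $f_0=f$, and for $t>0$ let
\[
f_t^j=\frac{((\rho f)U_t)^j}{(\rho U_t)^j}=\E^\rho[f(X_0)\mid X_t=j,\cY_t],
\]
where $\rho f=(\rho^if^i)_i$. Averages are written as $\rho(f)$. Given $\cY_t$, the future increments of $Y$ have the law prescribed by $\Prob^{\pi_t}$. Together with the flow property, this shows that $(\pi_t,f_t)$ is a Markov process. We measure the spread of $f_t$ by its variance and by half its Gini mean difference:
\[
v_t=\sum_{i<j}\pi_t^i\pi_t^j(f^i_t-f_t^j)^2=\Var_{\pi_t}f_t,\qquad
g_t=\sum_{i<j}\pi_t^i\pi_t^j|f^i_t-f_t^j|=\frac{|(\rho\wedge\rho f)\wt U_t|}{|\rho U_t|^2}.
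\]
By Cauchy--Schwarz, $g_t^2\le v_t/2$.

Let $g_t^{ij}$ be the process $g_t$ for $\rho_{ij}=(\delta_i+\delta_j)/2$ and $f=\one_{\{i\}}$. The row of $\wt U_t$ indexed by $(i,j)$ has norm $4g_t^{ij}|\rho_{ij}U_t|^2$, and $|\rho_{ij}U_t|\le|U_t|/2$. Hence
\begin{equation}\label{eq:ag}
a_t\le2\sum_{i<j}\E^{\rho_{ij}}g^{ij}_t .
\end{equation}
If $\mu=\rho f$ is a probability vector, then $\pi_t^\mu=\pi_tf_t/\pi_t(f_t)$, and $\pi_t(f_t)$ is the density of $\Prob^\mu$ with respect to $\Prob^\rho$ on $\cY_t$. Therefore
\begin{equation}\label{eq:tvg}
\E^\mu|\pi_t^\mu-\pi_t^\rho|=\E^\rho\pi_t\big(|f_t-\pi_t(f_t)|\big)\le\E^\rho\min\{2g_t,\sqrt{v_t}\}.
\end{equation}

\begin{lemma}\label{lem:gini}
For all $h$, $\rho$ and $f$, we have $\E^\rho g_t\le e^{-\lambda_1t}g_0$.
\end{lemma}

\begin{proof}
Let $\bar h^i=h^i-\pi_t(h)$ and let $\bar W=Y-\int\pi_s(h)\di s$ be the innovation, which is a Brownian motion. By It\^o's formula, both $\pi_t$ and $\pi_tf_t=(\rho f)U_t/|\rho U_t|$ solve
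\[
\di x^i=(xQ)^i\di t+x^i\,\bar h^i\cdot\di\bar W .
\]
So the antisymmetric array $w^{ij}=\pi_t^i\pi_t^j(f_t^j-f_t^i)$ satisfies
\[
\di w^{ij}=\Big(\sum_k(w^{kj}q_{ki}+w^{ik}q_{kj})+w^{ij}\,\bar h^i\cdot\bar h^j\Big)\di t+w^{ij}(\bar h^i+\bar h^j)\cdot\di\bar W .
\]
The diffusion coefficient is $O(|w^{ij}|)$. Applying It\^o's formula to $((w^{ij})^2+\epsilon)^{1/2}$ and letting $\epsilon\to0$ therefore gives $\di|w^{ij}|=\operatorname{sign}(w^{ij})\di w^{ij}$, with $\operatorname{sign}(0)=0$. The off-diagonal entries of $Q$ are non-negative, so the drift of $2g_t=\sum_{i\ne j}|w^{ij}|$ is at most
\[
\sum_{i\ne j}\sum_k\big(|w^{kj}|q_{ki}+|w^{ik}|q_{kj}\big)+\sum_{i,j}|f_t^i-f_t^j|\,u^i\cdot u^j,\qquad u^i=\pi_t^i\bar h^i .
\]
The rows of $Q$ sum to zero, so the first sum equals $-\sum_{i\ne j}|w^{ij}|(q_{ij}+q_{ji})\le-2\lambda_1g_t$. Since $\sum_iu^i=0$, the second sum equals
\[
-2\int_\R\Big|\sum_iu^i\one_{\{f^i_t>x\}}\Big|_2^2\di x\le0 .
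\]
All coefficients are bounded, so $e^{\lambda_1t}g_t$ is a supermartingale.
\end{proof}

The decay of $v_t$ is of the kind studied in \cite{BK,KMM}; we use it over time intervals of positive length. Let
\[
L_s(\rho,f)=\Var^\rho\big(\E^\rho[f(X_0)\mid\cY_s]\big),\qquad
F_s(\rho,f)=\E^\rho\big[\Var^\rho(f(X_0)\mid X_s,\cY_s)\big].
\]
These are the parts of the variance of $f(X_0)$ that the observer has \emph{learned} and that the system has \emph{forgotten}. The law of total variance and the Markov property give
\begin{equation}\label{eq:dissip}
\E^\rho[v_{t+s}\mid\cY_t]=v_t-L_s(\pi_t,f_t)-F_s(\pi_t,f_t).
\end{equation}
In particular $v_t$ is a supermartingale. Let $o_s(i,j)$ be the total mass of the minimum of the laws of $(X_s,Y_{[0,s]})$ under $\Prob^i$ and $\Prob^j$.

\begin{lemma}\label{lem:overlap}\
\begin{itemize}
\item[(i)] $F_s(\rho,f)\ge\min_{i,j}o_s(i,j)\,\Var_\rho f$.
\item[(ii)] $F_s(\rho,f)\ge\frac12\min\{\rho^i,\rho^j\}\,o_s(i,j)\,(f^i-f^j)^2$ for all $i,j$.
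\item[(iii)] Suppose that chains $X,X'$ started at $i,j$ can be coupled so that, with probability at least $p$, both $X_s=X'_s$ and $\int_0^s|h(X_u)-h(X'_u)|_2^2\di u\le l^2$. Then $o_s(i,j)\ge2p\,\Phi(-l/2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is a classical contraction bound (see \cite{CIR}), with the following short proof. Let $O=(X_s,Y_{[0,s]})$ and $o=\min_{i,j}o_s(i,j)$. The operator $(Jf)^i=\E^i\big[\E^\rho[f(X_0)\mid O]\big]$ is self-adjoint on $L^2(\rho)$, fixes constants, and multiplies oscillations by at most $1-o$. Its eigenvalues on centred functions are therefore at most $1-o$. For centred $f$ this gives $F_s=\Var_\rho f-\langle f,Jf\rangle_\rho\ge o\Var_\rho f$.

For (ii), write $F_s=\sum_k\rho^k\E^k(f^k-\phi(O))^2$ with $\phi(O)=\E^\rho[f(X_0)\mid O]$. Keep the terms $k=i,j$ and use $(f^i-\phi)^2+(f^j-\phi)^2\ge\frac12(f^i-f^j)^2$.

For (iii), two translates of Wiener measure at Cameron--Martin distance at most $l$ have overlap at least $2\Phi(-l/2)$. Couple the observations optimally given $X$ and $X'$.
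\end{proof}

\subsection{Proofs of Theorem~\ref{thm:explicit} and Proposition~\ref{prop:bd}}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Fix $s>0$. Any two copies of the chain can be coupled to agree at time $s$ with probability at least $\omega(s)$. Lemma~\ref{lem:overlap}(iii) then gives $o_s(i,j)\ge o:=2\omega(s)\Phi(-\|h\|\sqrt s/2)$. By \eqref{eq:dissip} and Lemma~\ref{lem:overlap}(i),
\[
\E^\rho v_t\le(1-o)^{\lfloor t/s\rfloor}v_0\le e\,v_0\,e^{-ot/s}.
\]
Optimizing over $s$ yields $\E^\rho v_t\le e\,v_0\,e^{-2\lambda_2t}$.

Combine this with Lemma~\ref{lem:gini} and $g_t^2\le v_t/2$. In \eqref{eq:tvg} with $\rho=\nu$ we have $v_0=\chi^2(\mu\,|\,\nu)$, and we obtain \eqref{eq:tv}. From \eqref{eq:ag} we obtain $a_t\le n(n+1)e^{-\lambda_\star t}$. Since $\omega(s)\le Cs$, we have $\lambda_\star\le C$, so Lemma~\ref{lem:reduction} gives \eqref{eq:main}.

The bound $\lambda_1\ge\lambda$ is the inequality of arithmetic and geometric means. As $s\to0$ we have $\omega(s)/s\to\kappa$, whence $\lambda_2\ge\kappa/2$. Finally $\omega(s)\ge cs^r$ for $s\le1$, and the choice $s=(1+\|h\|)^{-2}$ gives the last claim.
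\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bd}]
We use the non-crossing structure of Karlin and McGregor \cite{KMc}. Let $U^\pm,R^\pm$ be the flows \eqref{eq:robust} built from $Q^\pm$ and the same $Y$. The tensor product $R^-\otimes R^+$ solves a linear ODE indexed by $\{0,\dots,n-1\}\times\{1,\dots,n\}$, whose coefficient matrix is non-negative off the diagonal. Since $Q$ is tridiagonal, $\wt R$ solves the ODE whose coefficient matrix is the principal submatrix indexed by the pairs $k<l$. By comparison,
\[
0\le(\wt U_t)^{(i,j),(k,l)}\le(U_t^-)^{ik}(U_t^+)^{jl}.
\]
Cauchy--Schwarz now gives
\[
b_t\le\big(\tE|U_t^-|\;\tE|U^+_t|\big)^{1/2}=\big(|e^{tQ^-}|\,|e^{tQ^+}|\big)^{1/2}\le Ce^{-(\theta^-+\theta^+)t/2}.
\]
By Lemma~\ref{lem:reduction}, $\E^\mu\tau_t^{1/2}$ decays at the same rate, and the claim follows.
\end{proof}

\subsection{On the optimality of the deterministic rate}

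\begin{proof}[Proof of Theorem~\ref{thm:optimal}(a)]
Let $(i,j)$ attain the minimum defining $\lambda$. Choose real $h^i,h^j$ with $q_{ii}-(h^i)^2/2=q_{jj}-(h^j)^2/2=:q$, and put $h^k=M$ for all other $k$. Let $A=Q-\frac12\diag(h)^2$. As $M\to\infty$, two eigenvalues of $A$ tend to $q\pm\sqrt{q_{ij}q_{ji}}$, and the real parts of the others tend to $-\infty$. Fix $M$ so large that the Perron eigenvalue $\sigma_1$ and the next eigenvalue $\sigma_2$ satisfy $\sigma_1-\operatorname{Re}\sigma_2<\lambda'$.

By \eqref{eq:robust}, $U_t$ is continuous in $Y$ and equals $e^{tA}$ when $Y\equiv0$. The law of $Y_{[0,t]}$ has full support. A matrix norm dominates the spectral radius, so Lemma~\ref{lem:reduction} gives
\[
\esssup\tau_t\ge\tau(e^{tA})\ge\frac{|\wt e^{tA}|}{|e^{tA}|^2}\ge c_A\,e^{-(\sigma_1-\operatorname{Re}\sigma_2)t}
\]
for some $c_A>0$.
\end{proof}

\section{Rates independent of the sensor}\label{sec:uniform}

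\subsection{Chains without twins}

We show that twins are the only way for the dissipation in \eqref{eq:dissip} to vanish. The argument resembles the invariance principle of \cite{Me}. Here, however, the sensor also varies over an unbounded set, and a labelling appears in the limit.

\begin{lemma}\label{lem:compact}
Suppose that $Q$ has no twins. For every $\epsilon>0$ there is $\psi(\epsilon)>0$ such that
\[
L_1(\rho,f)+F_1(\rho,f)\ge\psi(\epsilon)
\]
for all $h$, all $\rho$, and all $f:\bN\to[0,1]$ with $\Var_\rho f\ge\epsilon$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence $(h_m,\rho_m,f_m)$ with $\Var_{\rho_m}f_m\ge\epsilon$ along which $L_1$ and $F_1$ tend to $0$. Pass to a subsequence such that $\rho_m\to\rho$, $f_m\to f$, and every distance $|h_m^i-h_m^j|_2$ converges in $[0,\infty]$. Having a finite limiting distance is an equivalence relation on $\bN$. Let $z$ be a labelling whose level sets are its classes. Let $\alpha$ and $\beta$ be the normalizations of the positive and negative parts of the vector $(\rho^i(f^i-\rho(f)))_i$. These two parts have the same mass, which is positive since $\Var_\rho f\ge\epsilon$. We show that $\alpha$ and $\beta$ are twins.

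\emph{Condition (T1).} Let $\chi$ be the indicator of $\{z(X_{t_1})=a_1,\dots,z(X_{t_k})=a_k\}$, where all $t_l<1$. For small $\eta>0$, estimate $z(X_{t_l})$ by $z(i)$, where $h_m^i$ is a sensor value nearest to $(Y_{t_l+\eta}-Y_{t_l})/\eta$. Distances between different classes tend to infinity. So if $X$ does not jump in $[t_l,t_l+\eta]$, the estimate fails with probability tending to $0$. This gives a $\cY_1$-measurable indicator that differs from $\chi$ with probability at most $Ck\eta+o(1)$. Therefore
\[
|\Cov^{\rho_m}(f_m(X_0),\chi)|\le L_1(\rho_m,f_m)^{1/2}+Ck\eta+o(1).
\]
The left side does not involve the sensor. Letting $m\to\infty$ and then $\eta\to0$ gives $\Cov^\rho(f(X_0),\chi)=0$, that is, $\E^\alpha\chi=\E^\beta\chi$. So $\alpha-\beta$ annihilates the vectors \eqref{eq:obs} with $\sum s_l<1$. By analyticity it annihilates all of them.

\emph{Condition (T2).} Suppose that paths from $i\in\supp\alpha$ and $j\in\supp\beta$ have the same itinerary and the same final state. Consider the event that $X_{[0,1]}$ has this itinerary and this final state. It has positive probability under both $\Prob^i$ and $\Prob^j$. On it, the times at which $z(X)$ changes (if any) have an everywhere positive density on the open simplex under both laws. Hence the two chains can be coupled so that, with positive probability, $z(X)=z(X')$ on $[0,1]$ and $X_1=X_1'$. On that event $|h_m(X_u)-h_m(X'_u)|_2$ is bounded uniformly in $m$ and $u$. By Lemma~\ref{lem:overlap}(iii), $o_1(i,j)$ stays bounded away from $0$. Since $\rho^i,\rho^j>0$ and $F_1\to0$, Lemma~\ref{lem:overlap}(ii) gives $f^i=f^j$. This contradicts $f^i>\rho(f)>f^j$.
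\end{proof}

\begin{prop}\label{prop:uniform}
If $Q$ has no twins, then $b_t\le Ce^{-ct}$ for all $h$ and all $t\ge0$.
\end{prop}

\begin{proof}
Let $f$ take values in $[0,1]$, so that $f_t$ does too. For integers $0\le k<T$, equation \eqref{eq:dissip} and Lemma~\ref{lem:compact} give
\[
\E^\rho v_k-\E^\rho v_{k+1}\ge\psi(\epsilon)\,\Prob^\rho(v_k\ge\epsilon)\ge\psi(\epsilon)(\E^\rho v_T-\epsilon).
\]
Summing over $k$, we get $\E^\rho v_T\le\epsilon+1/(T\psi(\epsilon))$. So $\E^\rho v_T\to0$ uniformly in $h$, $\rho$ and $f$. By \eqref{eq:ag} and \eqref{eq:ab}, there is $T$, depending only on $Q$, such that $b_T\le1/2$ for every $h$. Submultiplicativity gives $b_t\le(n+1)2^{-\lfloor t/T\rfloor}$.
\end{proof}

\subsection{Chains with twins}

Twins make the filter slow over a long but finite time interval. This alone does not bound the almost sure rate, because a rare event could erase all memory at once. We exclude this by perturbing the sensor slightly and using the estimate in Appendix~\ref{app}.

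Call a labelling \emph{$k$-determining} if the itinerary of every path with at most $k-1$ jumps is determined by the labels of its two endpoints. Every labelling is $2$-determining.

\begin{prop}\label{prop:slow}
Let $\alpha,\beta$ be twins for a $k$-determining labelling $z$, where $k\ge2$, and let
\[
h_M^i=Mz(i)+2^iM^{-2k}.
\]
Then $\gamma(Q,h_M)\le CM^{-2(k-1)}(\log M)^{2k}$ for all large $M$. Moreover, for $\rho=(\alpha+\beta)/2$ and suitable times $T=T_M\to\infty$, these sensors satisfy $\liminf_{M}\E^\alpha|\pi_T^\alpha-\pi_T^\rho|\ge1/2$.
\end{prop}

\begin{proof}
Constants in this proof may depend on $z,\alpha,\beta$ and $k$. Put $\varepsilon=M^{-2}(\log M)^2$, and let $T$ be the largest multiple of $k\varepsilon$ not exceeding $\varepsilon^{1-k}/\log M$. Then $1\le T\le M^{2k}$ for large $M$.

\emph{Step 1: for the sensor $Mz$, the itinerary of $X_{[0,T]}$ can be recovered from $Y$ with error probability $o(1)$.}
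Divide $[0,T]$ into cells of length $\varepsilon$, grouped into consecutive runs of $k$ cells. The \emph{reading} of a cell is the increment of $Y$ over it, divided by $M\varepsilon$ and rounded to the nearest integer. Accept a run if all its readings agree. Outside an event of probability at most
\[
2(T/\varepsilon)e^{-(\log M)^2/8}+C\varepsilon+CT\varepsilon^{k-1}=o(1),
\]
the following hold for any initial state:
\begin{itemize}
\item every cell without a jump has the correct reading;
\item the first and last runs contain no jump;
\item any $k+1$ consecutive runs contain at most $k-1$ jumps.
\end{itemize}
Then each run contains a cell without a jump, so an accepted reading is the true label at some time in that run. Runs without jumps are accepted, so two successive accepted runs lie within $k+1$ consecutive runs. The accepted readings are thus the labels of $X$ at times $0=t_0<\dots<t_m=T$, with at most $k-1$ jumps between successive times. They determine the itinerary.

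\emph{Step 2: the variance survives until time $T$.}
By (T2), $\alpha$ and $\beta$ have disjoint supports. Let $f=\one_{\supp\alpha}$, so that $\Var_\rho f=1/4$. For the sensor $Mz$, condition (T1) gives $L_T(\rho,f)=0$. By (T2), $f(X_0)$ is a function of $X_T$ and the itinerary, so Step~1 gives $F_T(\rho,f)=o(1)$.

Replacing $Mz$ by $h_M$ changes the law of $(X,Y)$ on $[0,T]$ by at most $CM^{-2k}\sqrt T=o(1)$ in total variation. Both $F_T$ and $\frac14-L_T$ are infima of mean square errors over $[0,1]$-valued estimators, so they change by $o(1)$. From now on the sensor is $h_M$, and we have shown that
\begin{equation}\label{eq:survive}
\E^\rho v_T=\tfrac14-o(1).
\end{equation}
Since $\alpha=2\rho f$ and $|f_T-\pi_T(f_T)|\le1$, the equality in \eqref{eq:tvg} gives $\E^\alpha|\pi_T^\alpha-\pi_T^\rho|\ge2\E^\rho v_T$. This proves the last assertion of the proposition.

\emph{Step 3: there is $\eta>0$ such that, for all large $M$ and every state $i$,}
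\begin{equation}\label{eq:block}
\Prob^i\big(S(U_t)>\eta\text{ for all }t\le T\big)\ge\tfrac12 .
\end{equation}
Suppose first that $\alpha^i>0$. The process $\frac14-v_t$ is a non-negative submartingale. By Doob's inequality and \eqref{eq:survive}, $\Prob^\rho(\inf_{t\le T}v_t\le1/8)=o(1)$. The process $|U_t|/|\rho U_t|$ is a non-negative $\Prob^\rho$-martingale with mean $n+1$. So it stays below $K_i=4(n+1)/\rho^i$ outside an event of probability $\rho^i/4$. Off these two events, for all $t\le T$,
\[
\tfrac18<v_t\le g_t\le|\wt U_t|/|\rho U_t|^2\le K_i^2S(U_t).
\]
Since $\Prob^i\le\Prob^\rho/\rho^i$, this gives \eqref{eq:block} for the state $i$.

It remains to show that every state $i$ is charged by the first member of some pair of twins for $z$. Take a path $(i_0,\dots,i_m)$ from $\supp\alpha$ to $i$. Let $Q'=Q+\max_j|q_{jj}|\,\mathbb I$ and
\[
\Pi=E_{z(i_0)}Q'E_{z(i_1)}\cdots Q'E_{z(i_m)} .
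\]
This matrix is non-negative and preserves $\cO$. Hence $\alpha\Pi$ and $\beta\Pi$ have the same positive mass, and their normalizations satisfy (T1). Each state in their supports is reached from $\supp\alpha$ or $\supp\beta$, respectively, along the itinerary of $(i_0,\dots,i_m)$. So (T2) is inherited by concatenating paths. Finally $(\alpha\Pi)^i>0$.

\emph{Step 4: joining the intervals.}
For large $M$, the sums $h_M^i+h_M^j$, $i<j$, are $M^{-2k}$-separated. Let $\delta$ be given by Lemma~\ref{lem:anti} with $b=2k$ and $p=4k+4$. Define stopping times by $s_0=0$ and
\[
t_m=s_m+\delta,\qquad s_{m+1}=\min\big\{\inf\{t\ge t_m:S(U_{t_m,t})\le\eta\},\ t_m+T\big\}.
\]
Put $A_m=U_{s_m,t_m}$ and $B_m=U_{t_m,s_{m+1}}$, so that $U_{s_{m+1}}=U_{s_m}A_mB_m$. By continuity $S(B_m)\ge\eta$. By \eqref{eq:block}, the strong Markov property and the law of large numbers for martingales, $\liminf_m s_m/m\ge T/2$ almost surely. Define
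\[
\Gamma_m=\log\frac{|\wt U_{s_m}|\,|A_m|^2\,|\wt B_m|}{|\wt U_{s_{m+1}}|}\ge0 .
\]
Since $|U_{s_{m+1}}|\le|U_{s_m}||A_m||B_m|$, we have
\begin{equation}\label{eq:rec}
S(U_{s_{m+1}})\ge\eta\,e^{-\Gamma_m}S(U_{s_m}).
\end{equation}

We bound $\Gamma_m$ in two ways. First, $\wt U_{s_m}=\wt U_{s_{m+1}}\,\wt(B_m^{-1})\,\wt(A_m^{-1})$, so
\[
\Gamma_m\le2\log\big(|A_m||A_m^{-1}||B_m||B_m^{-1}|\big).
\]
The flow and its inverse solve linear SDEs driven by $W$, with drift coefficients $O(M^2)$ and diffusion coefficients $O(M)$. It\^o's formula for the logarithm of the Frobenius norm gives $\|\Gamma_m\|_{L^2}\le CM^2T$ and $\E\log^+|A_m|\le C$.

Second, condition on $X$, on $W$ up to time $s_m$, and on the increments of $W$ after $t_m$. This fixes $U_{s_m}$ and $B_m$, while the increments of $W$ on $[s_m,t_m]$ remain Brownian. Apply Lemma~\ref{lem:anti} to a largest row of $\wt U_{s_m}$ and a largest column of $\wt B_m$, both normalized. With probability at least $1-M^{-p}$ we obtain $\Gamma_m\le C\log M+2\log|A_m|$.

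Together, by Cauchy--Schwarz, $\E\Gamma_m\le C\log M+CM^2TM^{-p/2}\le C\log M$. By \eqref{eq:rec} and $S\le\tau$, it follows that $\E[-\log\tau_{s_m}]\le Cm\log M$. Fatou's lemma now yields
\[
\gamma(Q,h_M)\,\frac T2\le\E\Big[\liminf_{m\to\infty}\frac{-\log\tau_{s_m}}m\Big]\le C\log M .
\]
Substituting the value of $T$ completes the proof.
\end{proof}

\subsection{Proofs of the remaining results}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Assume (i). Proposition~\ref{prop:uniform}, the bound $a_t\le b_t$ and Lemma~\ref{lem:reduction} give (ii), and (ii) implies (iv). Probability vectors satisfy $|x-y|\le2|x\wedge y|$ and $|x\wedge y|\le1$, hence $|x-y|\le2|x\wedge y|^{1/2}$. So, if $\mu\le K\nu$,
\[
\E^\mu|\pi^\mu_t-\pi_t^\nu|\le2\,\tE\Big[|\mu U_t|\Big(\frac{|\wt U_t|}{|\mu U_t||\nu U_t|}\Big)^{1/2}\Big]\le2\sqrt K\,b_t ,
\]
which gives (iii).

Conversely, suppose that $Q$ has twins. Their labelling is not constant, by (T2) and irreducibility, so $\|h_M\|\asymp M$. Proposition~\ref{prop:slow} with $k=2$ gives the stated bound on $\gamma(Q,h_M)$, so (iv) fails. Its last assertion shows that (iii) fails with $K=2$.
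\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
For a non-empty proper subset $I\subset\bN$, let $-\theta(I)<0$ be the Perron eigenvalue of the restriction of $Q$ to $I$. Suppose that $\alpha,\beta$ are twins, and let $a$ be a label charged by $\alpha$, and hence by $\beta$. Let $I$ and $J$ be the sets of states reached from $\supp\alpha$ and $\supp\beta$ by paths that stay in $\{z=a\}$. They are non-empty, and disjoint by (T2). The probability that $z(X)=a$ throughout $[0,t]$ decays at exponential rate $\theta(I)$ under $\Prob^\alpha$ and $\theta(J)$ under $\Prob^\beta$. By (T1), $\theta(I)=\theta(J)$.

For each disjoint pair $I,J$, this equation defines a closed set of rates. Multiplying all rates out of states of $I$ by $s$ multiplies $\theta(I)$ by $s$ and leaves $\theta(J)$ unchanged. By Fubini's theorem the set is null, and there are finitely many pairs $I,J$.
\end{proof}

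\begin{proof}[Proof of Theorem~\ref{thm:optimal}(b)]
Let $X$ move around a cycle of length $2k$ in one direction, with unit rates. Then $r=k$. Take $z(i)=i\bmod k$. Every jump changes the label, so the itinerary determines the number of jumps, and $\delta_0,\delta_k$ are twins. For a path with fewer than $k$ jumps, the labels of the endpoints determine the number of jumps. So $z$ is $k$-determining, and Proposition~\ref{prop:slow} applies.
\end{proof}

\begin{rmk}
The prefactor in Theorem~\ref{thm:criterion}(ii) must in general depend on $h$. Take the directed four-cycle with generic rates, so that there are no twins. Let $z(i)=i\bmod2$ and $h=Mz$, and fix $t$. As in Step~1 above, the number of jumps in $[0,t]$ has an estimator $\hat N$ whose error probability vanishes as $M\to\infty$. So $\pi_t^{\delta_0}$ concentrates at $\hat N$ (mod $4$) in $\Prob^0$-probability, and $\pi_t^{\delta_2}$ concentrates at $\hat N+2$ in $\Prob^2$-probability. The laws of $z(X)_{[0,t]}$ under $\Prob^0$ and $\Prob^2$ are equivalent and do not depend on $M$, and $Y$ depends on $X$ only through $z(X)$. The second convergence therefore holds under $\Prob^0$ as well. Hence $\sup_h\E^0\tau_t=1$ for every $t$.
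\end{rmk}

\appendix
\section{Anti-concentration for the minors of the flow}\label{app}

We use the inequality of Carbery and Wright \cite{CW}. If $P$ is a non-zero polynomial of degree at most $N$ in a standard Gaussian vector of any dimension, then
\begin{equation}\label{eq:cw}
\Prob\big(|P|\le\epsilon\|P\|_{L^2}\big)\le c_0N\epsilon^{1/N}\qquad(\epsilon>0),
\end{equation}
where $c_0$ is an absolute constant. By approximation in $L^2$, the same holds for sums of multiple Wiener integrals of order at most $N$.

\begin{lemma}\label{lem:anti}
Fix $b,p\ge1$. There are $K,C_1>0$ such that the following holds for all large $M$, with $\delta=M^{-K}$. Let $h$ be scalar with $\max_i|h^i|\le(n+1)M$, and suppose that the sums $h^i+h^j$, $i<j$, differ pairwise by at least $M^{-b}$. Then for every row vector $\xi$ and column vector $\zeta$ with $|\xi|=|\zeta|=1$,
\[
\Prob\big(|\xi\,(\wt U_\delta)\,\zeta|\le M^{-C_1}\,\big|\,X\big)\le M^{-p}.
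\]
\end{lemma}

\begin{proof}
Put $q=2p+1$ and $K=8q$. Constants may depend on $Q$, $b$ and $p$. We first work under Wiener measure $\widetilde\Prob$. By It\^o's formula, $V=\wt U$ solves
\[
\di V=V(A\di t+G\di Y),\qquad G=\diag(h^i+h^j)_{i<j},
\]
with $|A|\le CM^2$ and $|G|\le CM$. The entry of $A$ from the pair $\{i,j\}$ to a different pair $\{k,j\}$ is $\pm q_{ik}$, and the entries between disjoint pairs vanish.

The graph of non-zero entries of $A$ is strongly connected. Indeed, to pass from $\{i,j\}$ to $\{k,j\}$, move the first particle along a simple path from $i$ to $k$. If this path contains $j$, first move the particle at $j$ on to $k$, and then the particle at $i$ to $j$.

Let $\Xi=\xi V_\delta\zeta$. Its chaos expansion is $\Xi=\sum_{m\ge0}\Xi_m$, where $\Xi_m$ is the iterated It\^o integral of
\[
\phi_m(t_1,\dots,t_m)=\xi\,e^{t_1A}Ge^{(t_2-t_1)A}G\cdots Ge^{(\delta-t_m)A}\zeta
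\]
over the simplex $0\le t_1\le\dots\le t_m\le\delta$. In particular
\begin{equation}\label{eq:upper}
\|\Xi_m\|_{L^2}\le C(CM\sqrt\delta)^m .
\end{equation}

We next show that some chaos of bounded order is not too small. Choose pairs $u_0,\dots,u_l$, with $1\le l\le\binom{n+1}2$, such that $|\xi^{u_0}|\ge c$, $|\zeta^{u_l}|\ge c$, and successive pairs are equal or joined in the graph of $A$. Put $s=\delta/l$. Since $\delta M^4\to0$, Taylor expansion shows that the entries of $e^{sA}$ between successive pairs have modulus at least $c\delta$. With $P_u$ the coordinate projection onto the pair $u$, it follows that
\[
|\xi P_{u_0}e^{sA}P_{u_1}\cdots e^{sA}P_{u_l}\zeta|\ge c\delta^l .
\]
By Lagrange interpolation, each $P_u$ is a polynomial in $G$ of degree less than $\binom{n+1}2$, with coefficients at most $M^C$. Hence some number
\[
\xi G^{k_0}e^{sA}G^{k_1}\cdots e^{sA}G^{k_l}\zeta,\qquad m:=k_0+\dots+k_l\le m_0(n),
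\]
has modulus at least $M^{-C}$. This number is a value of $\phi_m$. The function $\phi_m$ is Lipschitz with constant $CM^{m+2}$. It therefore keeps half of this modulus on a homothetic copy of the simplex with ratio $M^{-C'}$, centred at that point. Consequently $\|\Xi_m\|_{L^2}\ge M^{-C_2}$ for some $m\le m_0$ and some constant $C_2$.

Choose $N\ge m_0$ with $2qN\ge2C_2+q+1$, and let $P=\sum_{m\le N}\Xi_m$. By orthogonality $\|P\|_{L^2}\ge M^{-C_2}$. By \eqref{eq:upper}, $\|\Xi-P\|_{L^2}\le M^{-2qN}$ for large $M$. With $x=M^{-qN-C_2}$, inequality \eqref{eq:cw} and Chebyshev's inequality give
\[
\widetilde\Prob(|\Xi|\le x/2)\le\widetilde\Prob(|P|\le x)+\widetilde\Prob(|\Xi-P|>x/2)\le c_0NM^{-q}+4M^{-2qN+2C_2}\le CM^{-q}.
\]
Finally, given $X$, the law of $Y_{[0,\delta]}$ has a density with respect to $\widetilde\Prob$ whose $L^2$ norm is at most $e^{CM^2\delta}\le2$. By Cauchy--Schwarz, $\Prob(|\Xi|\le x/2\mid X)\le CM^{-q/2}\le M^{-p}$ for large $M$. The lemma follows with $C_1=qN+C_2+1$.
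\end{proof}

\begin{thebibliography}{99}
\bibitem{AZ} R.~Atar and O.~Zeitouni. Lyapunov exponents for finite state nonlinear filtering. \emph{SIAM J. Control Optim.} 35 (1997), 36--55.
\bibitem{BC} A.~Bain and D.~Crisan. \emph{Fundamentals of Stochastic Filtering}. Springer, 2009.
\bibitem{BCL} P.~Baxendale, P.~Chigansky and R.~Liptser. Asymptotic stability of the Wonham filter: ergodic and nonergodic signals. \emph{SIAM J. Control Optim.} 43 (2004), 643--669.
\bibitem{BK} X.~Boyen and D.~Koller. Tractable inference for complex stochastic processes. \emph{Proc. Uncertainty in Artificial Intelligence} (1998), 33--42.
\bibitem{CW} A.~Carbery and J.~Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.} 8 (2001), 233--248.
\bibitem{Ch} P.~Chigansky. An ergodic theorem for filtering with applications to stability. arXiv:math/0404515.
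\bibitem{CvH} P.~Chigansky and R.~van Handel. A complete solution to Blackwell's unique ergodicity problem for hidden Markov chains. \emph{Ann. Appl. Probab.} 20 (2010), 2318--2345.
\bibitem{CIR} J.~E. Cohen, Y.~Iwasa, G.~Rautu, M.~B. Ruskai, E.~Seneta and G.~Zbaganu. Relative entropy under mappings by stochastic matrices. \emph{Linear Algebra Appl.} 179 (1993), 211--235.
\bibitem{CF} S.~N. Cohen and E.~Fausti. Exponential contractions and robustness for approximate Wonham filters. arXiv:2305.02256.
\bibitem{CF2} S.~N. Cohen and E.~Fausti. Hyperbolic contractivity and the Hilbert metric on probability measures. arXiv:2309.02413.
\bibitem{DZ} B.~Delyon and O.~Zeitouni. Lyapunov exponents for filtering problems. In \emph{Applied Stochastic Analysis}, Gordon and Breach, 1991, 511--521.
\bibitem{Ka} T.~Kaijser. A limit theorem for partially observed Markov chains. \emph{Ann. Probab.} 3 (1975), 677--696.
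\bibitem{KMc} S.~Karlin and J.~McGregor. Coincidence probabilities. \emph{Pacific J. Math.} 9 (1959), 1141--1164.
\bibitem{KM} J.~W. Kim and P.~G. Mehta. Variance decay property for filter stability. arXiv:2305.12850.
\bibitem{KMM} J.~W. Kim, P.~G. Mehta and S.~Meyn. The conditional Poincar\'e inequality for filter stability. arXiv:2103.14631.
\bibitem{KR} F.~Kochman and J.~Reeds. A simple proof of Kaijser's unique ergodicity result for hidden Markov $\alpha$-chains. \emph{Ann. Appl. Probab.} 16 (2006), 1805--1815.
\bibitem{MY} C.~McDonald and S.~Y\"uksel. Exponential filter stability via Dobrushin's coefficient. arXiv:1910.08463.
\bibitem{Me} P.~G. Mehta. Duality theory for filter stability in hidden Markov models. arXiv:2610.15085.
\bibitem{vH} R.~van Handel. Observability and nonlinear filtering. \emph{Probab. Theory Related Fields} 145 (2009), 35--74.
\end{thebibliography}

\end{document}
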